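\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Smooth classification of local bifurcations of one-dimensional maps in every codimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $C^\infty$ families of one-dimensional maps near a non-hyperbolic fixed point of any finite multiplicity $n$, up to conjugacies that are $C^\infty$ in both the variable and the parameters. The number of parameters is arbitrary and no genericity is assumed. Every such family is conjugate to a polynomial normal form on each of $n$ sectors covering a neighbourhood of the bifurcation point. A complete invariant consists of the conjugacy class of a polynomial family of vector fields, together with $n-1$ flat families of circle diffeomorphisms taken up to an explicit equivalence, and all values of the invariant occur. We deduce an exact criterion for the functional part of the invariant to be absent. Under the usual transversality condition we also show that $C^1$ conjugacies at the individual parameter values give a $C^\infty$ conjugacy of families as soon as they match one orbit smoothly.
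\end{abstract}

\section{Introduction}
\label{sect:intro}

Textbook bifurcation theorems compare a family of maps with a polynomial \textbf{normal form}, and the comparison is made by homeomorphisms. These preserve neither rates of convergence nor the way orbits respond to the parameters. To keep such information one needs a \textbf{smooth conjugacy}, that is, a change of coordinates which is differentiable in the variable and the parameters together. In this paper we determine when two local bifurcations of one-dimensional maps are smoothly conjugate, for every bifurcation of finite multiplicity.

Our starting point is the work of Glendinning and Simpson \cite{GS}. For the four elementary bifurcations they showed that the first four polynomials of Table~\ref{table:1} are differentiably conjugate to the given map on basins of attraction and repulsion. Their conjugacies are built for one parameter value at a time, and the coefficients are found by a separate calculation for each bifurcation. This leaves three questions. Can the conjugacies be made smooth in the parameters as fixed points collide? What information does the polynomial miss on a full neighbourhood? And what happens at more degenerate bifurcations?

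\begin{table}[t]
\centering
\begin{tabular}{||c||l|c||}
\hline\hline
Bifurcation & Normal form & Circle maps\\
\hline\hline
saddle-node & $y+\nu-y^2+ay^3$ & 1\\ \hline
transcritical & $y+\nu y-y^2+ay^3$ & 1\\ \hline
pitchfork & $y+\nu y+b\nu y^2-y^3+ay^5$ & 2\\ \hline
period-doubling & $-y-\nu y+y^3+ay^5$ & 1\\ \hline
cusp & $y+\nu_0+\nu_1y\pm y^3+ay^5$ & 2\\ \hline
multiplicity $n$ & $y+\nu_0+\dots+\nu_{n-2}y^{n-2}\pm y^n+ay^{2n-1}$ & $n-1$\\
\hline\hline
\end{tabular}
\caption{Polynomial normal forms, and the number of families of circle diffeomorphisms used to complete the smooth classification.}
\label{table:1}
\end{table}

For a single map the theory is classical. Hyperbolic fixed points were treated by Sternberg \cite{Sternberg} and non-hyperbolic ones by Takens \cite{Takens}, see \cite{EN} for finite smoothness. On the interval between two fixed points the two local normalisations differ by a circle diffeomorphism, the Mather invariant \cite{Belitskii,Yoccoz}. For families, Ilyashenko and Yakovenko \cite{IY} found the sectorial normalisation and the functional invariant of the smooth classification in codimension one. Their embedding theorem is a standard tool for global bifurcations, e.g.~\cite{GIS}, and for a generic saddle-node our Theorems~\ref{thm:nf} and \ref{thm:class} are essentially their results. In higher codimension Roussarie \cite{Roussarie} showed that functional invariants appear even for continuous equivalence. Families of vector fields on the line have polynomial normal forms in every codimension, by a theorem of Kostov \cite{KR,Kostov}. There is also an extensive theory for holomorphic families \cite{CR,MRR,Ribon,Rousseau}, which relies on orbits in the complex plane. We know of no earlier smooth classification of families of maps beyond codimension one.

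The new difficulty is that $n$ fixed points can cluster on many scales, and some can disappear while their neighbours persist. A pair that has just disappeared leaves a bottleneck, and the time taken to cross it is unbounded. In general, then, a normalising coordinate carried through the bottleneck from a surviving fixed point has no limit as the pair reappears. So basins are the wrong domains. Instead we attach a sector to each of the $n$ \emph{complex} roots of the fixed point equation, and measure every error against the distance to these roots. This handles all configurations of the roots at once. The analysis has four parts:
\begin{itemize}
\item a \textbf{generator}, which is a vector field whose time-one map agrees with the family to infinite order along the fixed points;
\item \textbf{sectorial conjugacies} between the family and this time-one map;
\item \textbf{transition maps}, which compare neighbouring conjugacies; and
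\item \textbf{gluing}, by which the transition maps are shown to be complete and arbitrary.
\end{itemize}
The general scheme of sectors and transition maps is the familiar one from the \'Ecalle--Voronin theory and from \cite{IY}.

The sectors are defined in \S\ref{sect:basics} and the theorems are stated in \S\ref{sect:results}. We obtain the normal form in \S\ref{sect:nf} and the classification in \S\ref{sect:class}. In \S\ref{sect:rigid} we pass from $C^1$ conjugacies of individual maps to smooth conjugacies of families, and in \S\ref{sect:flip} we treat the multiplier $-1$. Some final comments are in \S\ref{sect:conc}, and two standard arguments are given in appendices.

\section{Flat functions and sectors}
\label{sect:basics}

Throughout, smooth means $C^\infty$, and a \emph{family} is the germ at the origin of a smooth function of $(x,\mu)\in\R\times\R^d$. Families are composed and inverted in the variable $x$. Statements hold on a sufficiently small neighbourhood of the origin. We write $A\asymp B$ if each of $A$ and $B$ is at most a constant times the other.

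\begin{definition}
A family of vector fields $\dot x=X(x,\mu)$ has \emph{multiplicity} $n$, where $2\le n<\infty$, if $X(x,0)$ has a zero of order exactly $n$ at $x=0$. A family of maps $f$ has multiplicity $n$ if its \emph{displacement field} $\Delta=f-x$ does. A \emph{change of coordinates} is a family $h$ with $h(0,0)=0$ and $h_x(0,0)>0$. It \emph{conjugates} the map $f$ to $\tilde f$ if $h\circ f=\tilde f\circ h$, and the vector field $X$ to $\tilde X$ if $h_xX=\tilde X\circ h$.
\end{definition}

Conjugacies fix the parameter, so any reparameterisation is to be made beforehand. We always represent $\Delta$ by a function on $\R\times\{|\mu|<\mu_0\}$ which is independent of $x$ for large $|x|$ of either sign, has $|\Delta_x|\le\frac12$, and for $\mu=0$ vanishes only at $x=0$. Vector fields are represented in the same way. Each $f(\cdot,\mu)$ is then a diffeomorphism of $\R$ whose fixed points are all near the origin, and local conjugacies extend to $\R$ by iteration.

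\begin{definition}
Let $w\ge0$ be continuous. A smooth function $\varphi$ is \emph{$w$-flat} if $|\partial^\alpha\varphi|\le C_{\alpha,N}w^N$ for all $\alpha$ and $N$. A smooth function $T$ on $\{w>0\}$ is \emph{$w$-tame} if $|\partial^\alpha T|\le C_\alpha w^{-N_\alpha}$ for all $\alpha$ and suitable $N_\alpha$. The neighbourhood on which the estimates hold must not depend on $\alpha$ or $N$.
\end{definition}

We use the same terms for functions of $(t,\mu)$ that have period one in $t$. The next lemma is proved in Appendix~\ref{app:flat}.

\begin{lemma}
\label{le:flat}
Let $w,w'\ge0$ be H\"older continuous and zero at the origin.
\begin{enumerate}
\item[(a)] Suppose a function is smooth off a closed set, and that it and all its derivatives tend to zero at that set. Then its extension by zero is smooth.
\item[(b)] A smooth function with $|\varphi|\le C_Nw^N$ for all $N$ is $w$-flat.
\item[(c)] For each H\"older function $c$ there is a $w$-tame function $\hat c$ with $|\hat c-c|\le w^2$.
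\item[(d)] A $(w+w')$-flat function is the sum of a $w$-flat and a $w'$-flat function.
\end{enumerate}
\end{lemma}

By (a), the product of a $w$-flat and a $w$-tame function extends by zero to a $w$-flat function. So does $p(T,\mu)$ if $p$ is periodic and $w$-flat and $T$ is $w$-tame. If $w\le Cw'$ then $w$-flat functions are $w'$-flat and $w'$-tame functions are $w$-tame. We use these facts without comment.

Now let $X$ have multiplicity $n$. By the Malgrange Preparation Theorem \cite{Malgrange}, $X$ is a non-vanishing smooth multiple of a monic polynomial
\[
P(x,\mu)=\prod_{j=1}^n\big(x-z_j(\mu)\big)
\]
with smooth real coefficients and $P(x,0)=x^n$. Fix one such $P$. Let $r_1\le\dots\le r_n$ be the real parts of the roots, and put
\begin{equation}
\label{eq:weights}
\rho(x,\mu)=\min_j|x-z_j(\mu)|,\quad m_i=\tfrac12(r_i+r_{i+1}),\quad v_i=\rho(r_i,\mu),\quad w_i=\rho(m_i,\mu).
\end{equation}
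Like the unordered roots, all these functions are H\"older with exponent $1/n$, and $\rho$ is $1$-Lipschitz in $x$. Note that $v_i=0$ exactly when $r_i$ is a zero of $X$. No root has real part strictly between $r_i$ and $r_{i+1}$, so
\begin{equation}
\label{eq:vw}
r_{i+1}-r_i\le 2w_i,\qquad v_i\le2w_i,\qquad v_{i+1}\le 2w_i.
\end{equation}
Also $|X|\ge c\rho^n$, and $|X|=o(\rho)$ at the origin because $n\ge2$. We say \emph{flat} for $\rho$-flat. By Lemma~\ref{le:flat}(a), a function is flat if and only if it is smoothly divisible by every power of $X$ on one neighbourhood.

\begin{definition}
For $0<\theta<1$ the \emph{sectors} of aperture $\theta$ are
\[
S_i(\theta)=\{(x,\mu):\ m_{i-1}-\theta w_{i-1}\le x\le m_i+\theta w_i\},\qquad i=1,\dots,n,
\]
where the first inequality is omitted if $i=1$ and the second if $i=n$. The \emph{overlaps} are $J_i(\theta)=\{|x-m_i|\le\theta w_i\}$, $i=1,\dots,n-1$.
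\end{definition}

The sectors cover a neighbourhood of the origin. Since $x\pm\theta\rho$ increase with $x$, we have $J_i(\theta)=S_i(\theta)\cap S_{i+1}(\theta)$. If the roots are real and distinct then $S_i(\theta)$ fills out the basin of $r_i$ as $\theta\to1$. The property we need is
\begin{equation}
\label{eq:rho}
\rho\asymp w_i\ \text{ on }J_i(\theta),\qquad \rho\asymp v_i+|x-r_i|\ \text{ on }S_i(\theta).
\end{equation}
The first relation follows from the Lipschitz bound. For the second, $|x-r_i|\le\rho$ on $[m_{i-1},m_i]$, and $|x-r_i|\le2\rho/(1-\theta)$ on the two overlaps; now use $|\rho-v_i|\le|x-r_i|$. We say that an identity holds \emph{on $S_i$}, or \emph{on $J_i$}, if it holds for some aperture $\theta>0$.

Fix a smooth function $\sigma:\R\to[0,1]$ which is $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,\infty)$. Let $c(\mu)$ be H\"older with $c(0)=0$, let $w=\rho(c,\mu)$, and take $\hat c$ and $\hat w$ from Lemma~\ref{le:flat}(c). The \emph{cut-off at $c$ of width $\theta$} is
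\[
\chi=\sigma\big((x-\hat c)/(\theta\hat w)\big)\ \text{ if }w>0,\qquad \chi=\mathbf 1_{\{x>c\}}\ \text{ if }w=0 .
\]
It is locally constant outside $\{|x-c|\le\theta w\}$, and on this set $\rho\asymp w$. Hence $\chi$ is smooth on $\{\rho>0\}$ and $\rho$-tame.

\begin{lemma}
\label{le:glue}
(a) (Extension) Let $\theta<\theta'<1$. Suppose $u$ is smooth and satisfies the estimates of a flat function on the interior of $S_i(\theta')\cap\{\rho>0\}$. Then some flat function equals $u$ on $S_i(\theta)\cap\{\rho>0\}$. The same is true for $J_i$.

(b) (Gluing) Let $U_1,\dots,U_n$ be families and $s_1,\dots,s_n$ smooth functions of $\mu$. Suppose that, for each $i$, $U_i-s_i$ is flat, $s_{i+1}-s_i$ is $w_i$-flat, and $U_{i+1}=U_i$ on $J_i$. Then there is a family $U$ equal to $U_i$ on $S_i$ for every $i$. It is flat if all the $s_i$ are zero.
\end{lemma}

\begin{proof}
For (a), take $\theta''\in(\theta,\theta')$ and narrow cut-offs $\chi_-$ at $m_{i-1}-\theta''w_{i-1}$ and $\chi_+$ at $m_i+\theta''w_i$. Then $\chi_-(1-\chi_+)u$ extends by zero to a flat function. (Omit $\chi_-$ if $i=1$ and $1-\chi_+$ if $i=n$.) Overlaps are treated in the same way.

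For (b) put
\[
U=U_1+\sum_{l=1}^{n-1}\mathbf 1_{\{x>m_l\}}\,(U_{l+1}-U_l).
\]
The function $U_{l+1}-U_l$ vanishes to infinite order on $\{x=m_l\}$: where $w_l>0$ it is locally zero, and where $w_l=0$ this follows from flatness. So $U$ is smooth by Lemma~\ref{le:flat}(a). If $x\in S_i(\theta)$ and $l\ge i$, then $x\le m_l$ or $x\in J_l(\theta)$. If instead $l<i$, then $x>m_l$ or $x\in J_l(\theta)$. For small $\theta$ the sum therefore telescopes to give $U=U_i$.
\end{proof}

Finally let $\Phi^t$ be the flow of $X$. For a family $u$ write $\Phi^u$ for the change of coordinates $x\mapsto\Phi^{u(x,\mu)}(x,\mu)$. We have
\begin{equation}
\label{eq:flow}
\Phi^t(x)-x=X(x)\int_0^t\partial_x\Phi^s(x)\,ds,\qquad \Phi^{u}\circ\Phi^{u'}=\Phi^{u'+u\circ\Phi^{u'}} .
\end{equation}
So $\Phi^u$ moves points by $o(\rho)$. Consequently composition with $\Phi^u$ preserves flat functions and, after a slight reduction of the aperture, identities on $S_i$ or $J_i$. The maps $\Phi^u$ with $u$ flat form a group, and so do those with $u_x$ flat.

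\begin{lemma}
\label{le:fields}
(a) If $\tilde X-X$ is divisible by $X^2$, then $u=\int_0^x(1/\tilde X-1/X)\,dx$ is smooth and $\Phi^u$ conjugates $\tilde X$ to $X$.

(b) A change of coordinates conjugating $X$ to itself is $\Phi^{s(\mu)}$ for some smooth $s$.
\end{lemma}

\begin{proof}
For $h=\Phi^u$, differentiating $\int_x^{h(x)}dy/X(y)=u(x)$ gives $h_x/(X\circ h)=1/X+u_x$, which proves (a). In (b), for fixed $\mu$ the map fixes each zero of $X$ and equals some $\Phi^s$ on each complementary interval. The zeros have finite order, so by \eqref{eq:flow} different values of $s$ give different Taylor series at a zero. Hence $s$ depends only on $\mu$. Evaluating at one point $x\ne0$ shows that it is smooth.
\end{proof}

\section{Bifurcation Theorems}
\label{sect:results}

The first theorem gives the normal form. Its sectors are those of the displacement field of $f$.

\begin{theorem}(Normal form)
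\label{thm:nf}
Suppose $f$ has multiplicity $n$. There exist a sign $\kappa=\pm1$ and smooth functions $\nu_0,\dots,\nu_{n-2},a$ of $\mu$, with $\nu_j(0)=0$, such that
\begin{equation}
\label{eq:g}
g(y,\mu)=y+\nu_0+\nu_1y+\dots+\nu_{n-2}y^{n-2}+\kappa y^n+ay^{2n-1}
\end{equation}
has the following property. For every $\theta\in(0,1)$ there are changes of coordinates $h_1,\dots,h_n$, differing from one another by flat functions, with
\[
h_i\circ f=g\circ h_i\quad\text{on }S_i(\theta),\qquad i=1,\dots,n.
\]
\end{theorem}

Each $h_i$ is smooth in $(x,\mu)$ on a full neighbourhood of the origin. If $f(0,\mu)\equiv0$ then $\nu_0$ may be replaced by a term $\nu_{n-1}y^{n-1}$, see Appendix~\ref{app:kostov}. This gives the transcritical and pitchfork forms of Table~\ref{table:1} with smooth coefficients.

To state the classification we need the following notion.

\begin{definition}
A family of vector fields $X$ of multiplicity $n$ is a \emph{generator} of $f$ if $f=\Phi^{1+\varphi}$ with $\varphi$ flat.
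\end{definition}

In this case $\Delta$ is a non-vanishing multiple of $X$ by \eqref{eq:flow}, so the same polynomial $P$ serves for both. Given $X$, use Lemma~\ref{le:flat}(c) to fix $w_i$-tame base points $b_i(\mu)$ with $|b_i-m_i|\le w_i^2$ for $i\le n-1$, and put $b_n=b_{n-1}$. Where $v_i>0$ the \emph{transit time} is
\[
T_i(\mu)=\int_{b_{i-1}}^{b_i}\frac{dx}{X(x,\mu)},\qquad i=2,\dots,n .
\]

A \emph{circle family} is a germ at $\mu=0$ of a smooth function $\gamma(t,\mu)$, $t\in\R$, with $\gamma_t>0$ and $\gamma(t+1,\mu)=\gamma(t,\mu)+1$. We use two kinds of groups of circle families:
\[
\cD(w)=\{\gamma:\ \gamma-t\text{ is $w$-flat}\},\qquad \cG(v)=\{\gamma:\ \gamma_t-1\text{ is $v$-flat}\}.
\]
An element of $\cG(v)$ is a translation $t+s(\mu)$, with $s$ smooth, plus a $v$-flat function. For $\gamma\in\cG(v_i)$ let $\gamma^\sharp(t)=\gamma(t-T_i)+T_i$ where $v_i>0$, and $\gamma^\sharp=\gamma$ where $v_i=0$. Since $T_i$ is $v_i$-tame by \eqref{eq:vw} and \eqref{eq:rho}, $\sharp$ is an automorphism of $\cG(v_i)$.

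Let $\mathcal M(X)$ be the quotient of $\cD(w_1)\times\dots\times\cD(w_{n-1})$ in which $(M_i)$ and $(\tilde M_i)$ are \emph{equivalent} if there exist $\gamma_i\in\cG(v_i)$, $i=1,\dots,n$, with
\begin{equation}
\label{eq:equiv}
\tilde M_i\circ\gamma_i=\gamma_{i+1}^\sharp\circ M_i,\qquad i=1,\dots,n-1.
\end{equation}

\begin{theorem}(Classification)
\label{thm:class}
\begin{enumerate}
\item Every family of maps of multiplicity $n$ has a generator, and conjugate families have conjugate generators. Two families have conjugate generators if and only if their displacement fields are conjugate. Each such class of families contains a polynomial family \eqref{eq:g}.
\item For each $X$ of multiplicity $n$, the transition maps defined in \S\ref{sect:class} give a bijection from the conjugacy classes of families with generator $X$ onto $\mathcal M(X)$.
\end{enumerate}
\end{theorem}

For the saddle-node $X=\mu-x^2$ we have $w_1=|\mu|^{1/2}$, while $v_1=v_2$ equals $0$ for $\mu\ge0$ and $w_1$ for $\mu<0$. So $M_1$ can be removed for $\mu<0$. What remains is one flat family for $\mu>0$, up to smooth translations, as in \cite{IY}. For the cusp there are two families. Each is flat along one of the two fold curves, but along the other it need only be flat at the cusp point.

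The next result says when there are no functional invariants. Put
\[
\delta_i^-=\min(v_1,\dots,v_i),\qquad\delta_i^+=\min(v_{i+1},\dots,v_n).
\]

\begin{corollary}(Normal form on a full neighbourhood)
\label{cor:det}
All families with generator $X$ are conjugate to one another, and hence to a polynomial family \eqref{eq:g}, if and only if there exists $K$ such that
\begin{equation}
\label{eq:det}
w_i^K\le\delta_i^-+\delta_i^+\quad\text{near }\mu=0,\qquad i=1,\dots,n-1.
\end{equation}
If $P$ is real analytic, this holds if and only if $X(\cdot,\mu)$ has at most one real zero for every small $\mu$.
\end{corollary}

In general it is not enough to count fixed points. The field $X=(x-\mu)(x^2+e^{-1/\mu^2})$ has a single zero for each $\mu$ but violates \eqref{eq:det}, so a sufficiently narrow bottleneck can support functional invariants.

Under the usual transversality condition the classification reduces to the $C^1$ classification of individual maps. Call $\mu$ \emph{regular} if $f(\cdot,\mu)$ has fixed points and all of them are hyperbolic.

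\begin{theorem}(From $C^1$ to $C^\infty$)
\label{thm:rigid}
Suppose $f$ and $\tilde f$ have finite multiplicity, with $f_{\mu_1}(0,0)>0$ and $\tilde f_{\mu_1}(0,0)>0$. Then they are conjugate if and only if
\begin{enumerate}
\item for each small $\mu$ an increasing $C^1$ diffeomorphism $H_\mu$ of $\R$ conjugates $f(\cdot,\mu)$ to $\tilde f(\cdot,\mu)$, and
\item these can be chosen so that $H_\mu(\xi)$ is a smooth function of $\mu$ for one point $\xi<0$.
\end{enumerate}
Moreover the smooth conjugacy can be chosen equal to $H_\mu$ for every regular $\mu$.
\end{theorem}

The second condition cannot be dropped. For $X=\mu-x^2$ and $\mu>0$ take $M_1=t+e^{-1/\mu}\sin2\pi t$ and $\tilde M_1=t+e^{-1/\mu}\sin2\pi(t+1/\mu)$, with both equal to $t$ for $\mu\le0$. For each $\mu$ these are conjugate by a translation, so the corresponding maps are smoothly conjugate. But \eqref{eq:equiv} forces $\gamma_1(0,\mu)\equiv-1/\mu$ modulo one for $\mu>0$, so the families are not conjugate.

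\begin{corollary}(Embedding in a flow)
\label{cor:flow}
Suppose $f$ has finite multiplicity and $f_{\mu_1}(0,0)>0$. Then $f$ is the time-one map of a smooth family of vector fields if and only if, for each small regular $\mu$, $f(\cdot,\mu)$ is the time-one map of a $C^1$ vector field on an open interval containing its fixed points.
\end{corollary}

Lastly we treat period-doubling and all its degenerate versions.

\begin{theorem}(Multiplier $-1$)
\label{thm:flip}
Suppose $f(0,0)=0$, $f_x(0,0)=-1$, and $f^2$ has multiplicity $n$.
\begin{enumerate}
\item The integer $n$ is odd and there is an odd polynomial family $g$ of the form \eqref{eq:g} with the following property. Let $S^+$ be the part of any sector $S_i(\theta)$ of $f^2$ lying at or to the right of the fixed point of $f$. Then some change of coordinates conjugates $f$ to $-g$ on $S^+\cup f(S^+)$.
\item Two such families are conjugate if and only if their second iterates are conjugate. They are therefore classified by the invariants of Theorem~\ref{thm:class}.
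\end{enumerate}
\end{theorem}

\section{The normal form}
\label{sect:nf}

Here we prove Theorem~\ref{thm:nf} and the first part of Theorem~\ref{thm:class}.

\subsection{Step 1: the generator}

\begin{lemma}
\label{le:gen}
A family $f$ of multiplicity $n$ has a generator $X$. Its generators are exactly the fields $\tilde X$ for which $\tilde X-X$ is flat.
\end{lemma}

\begin{proof}
We seek $X=\Delta/\beta$ with $\beta(0,0)\ne0$. We have $\Delta(x+s\Delta)=e(s,x)\Delta$, where $e(s,x)=1+\int_0^s\Delta_x(x+t\Delta)\,dt>0$ for $0\le s\le1$. So the time taken by the flow to go from $x$ to $f(x)$ is
\[
L\beta(x)=\int_x^{f(x)}\frac{\beta(y)}{\Delta(y)}\,dy=\int_0^1\frac{\beta(x+s\Delta)}{e(s,x)}\,ds .
\]
The last expression is smooth, also at fixed points, and $f=\Phi^{L\beta}$. We need $L\beta-1$ to be flat. For smooth $B$ and $j\ge0$,
\begin{equation}
\label{eq:triang}
L(B\Delta^j)\equiv\ell_jB\Delta^j\pmod{\Delta^{j+1}},\qquad \ell_j=\int_0^1(1+s\Delta_x)^{j-1}ds>0 .
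\end{equation}
We can therefore choose $B_0=1/\ell_0$, $B_1,B_2,\dots$ in turn, all on the same domain, so that $L\big(\sum_{j<N}B_j\Delta^j\big)\equiv1$ modulo $\Delta^N$ for every $N$. By Borel's lemma there is a smooth $B(x,\mu,t)$ with Taylor series $\sum B_jt^j$ at $t=0$. Then $\beta=B(x,\mu,\Delta)$ has the required property, and $\beta(0,0)=1$.

Any other generator is $\Delta/\tilde\beta$ with $L(\beta-\tilde\beta)$ flat. Induction with \eqref{eq:triang}, near each fixed point, shows that $\beta-\tilde\beta$ is divisible by every power of $\Delta$. Conversely, suppose $\tilde X-X$ is flat and $\tilde\Phi$ is the flow of $\tilde X$. Then $\Phi^t=\tilde\Phi^{t'}$ with $t'=\int_0^t(X/\tilde X)\circ\Phi^s\,ds$. As $t'-t$ is flat, $\tilde X$ is a generator.
\end{proof}

\subsection{Step 2: the polynomial}

A change of coordinates $h$ carries a generator of $f$ to one of $h\circ f\circ h^{-1}$. By Lemmas~\ref{le:gen} and \ref{le:fields}(a) the conjugacy class of the generator is thus an invariant of $f$. By Taylor's theorem $h\circ f\equiv h+h_x\Delta$ modulo $\Delta^2$. So $\Delta$ transforms as a vector field modulo its square, and by Lemma~\ref{le:fields}(a) its conjugacy class is also an invariant.

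If $f$ and $\tilde f$ have conjugate generators we may assume they have the same one. Then $\tilde\Delta-\Delta$ is flat, so these fields are conjugate. Conversely, if $\Delta$ and $\tilde\Delta$ are conjugate, then after a change of coordinates $\tilde\Delta\equiv\Delta$ modulo $\Delta^2$. Then $\tilde\Delta_x\equiv\Delta_x$ modulo $\Delta$. Since $X\equiv\ell_0\Delta$ modulo $\Delta^2$, the generators agree modulo $X^2$ and are conjugate.

Kostov's theorem states that a smooth family of vector fields of multiplicity $n$ is conjugate to $g-y$ for some $g$ of the form \eqref{eq:g}; a proof is included in Appendix~\ref{app:kostov}. Applying it to $\Delta$ completes the first part of Theorem~\ref{thm:class}. In particular some family $\bar g$ conjugate to $g$ has the same generator as $f$.

\subsection{Step 3: derivatives of iterates}

\begin{lemma}
\label{le:iter}
Let $F=f^{\pm1}$ and $x_l=F^l(x,\mu)$. Suppose $x_0,\dots,x_j$ are near the origin and $\rho(x_l,\mu)\ge\delta>0$ for $0\le l\le j$. Then $j+1\le C\delta^{-n}$ and $|\partial^\alpha F^j(x,\mu)|\le C_\alpha\delta^{-N_\alpha}$. The constants are independent of $x$, $\mu$, $j$ and $\delta$.
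\end{lemma}

\begin{proof}
The orbit is monotone and its steps $d_l=|x_{l+1}-x_l|$ are at least $c\delta^n$, which bounds $j$. By the mean value theorem $\log F_x(x_l)=\log(d_{l+1}/d_l)+O(d_l)$. The sum of the $d_l$ is bounded, so
\[
\prod_{l=p}^{q-1}F_x(x_l)\le Cd_q/d_p\le C\delta^{-n},\qquad 0\le p\le q\le j .
\]
Differentiating $x_{l+1}=F(x_l,\mu)$ gives $\partial^\alpha x_{l+1}=F_x(x_l)\partial^\alpha x_l+R_l$, where $R_l$ is a polynomial, with bounded coefficients, in derivatives of $x_l$ of lower order. Solving this linear recurrence writes $\partial^\alpha x_j$ as at most $j+1$ terms. Each is one of the above products multiplied by $\partial^\alpha x_0$ or some $R_l$. The estimate follows by induction on $|\alpha|$.
\end{proof}

\subsection{Step 4: sectorial conjugacies}

We now remove the flat term by summing it along orbits, a classical device for single maps, cf.~\cite{Sergeraert,Takens}. The sums are directed towards $r_i$, whether or not it is a fixed point.

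\begin{proposition}
\label{pr:sector}
Suppose $f$ has generator $X$. For each $i$ and each $\theta<1$ there is a flat function $u$ such that $\Phi^u\circ f=\Phi^1\circ\Phi^u$ on $S_i(\theta)$.
\end{proposition}

\begin{proof}
Write $f=\Phi^{1+\varphi}$. By \eqref{eq:flow} it is enough to solve the linear equation
\begin{equation}
\label{eq:cohom}
u\circ f-u=-\varphi .
\end{equation}
Let $\chi$ be the cut-off at $r_i$ of width $\frac14$, so that $\varphi$ is the sum of the flat functions $\chi\varphi$ and $(1-\chi)\varphi$. These can be treated separately, and the two cases are mirror images. So assume that $\varphi=0$ for $x<r_i-v_i/4$. Put
\[
u=\sum_{j\ge0}\varphi\circ f^j\ \text{ where }\Delta<0,\qquad u=-\sum_{j\ge1}\varphi\circ f^{-j}\ \text{ where }\Delta>0 .
\]
Both series solve \eqref{eq:cohom} if they converge, and in both the orbit $x_j=f^{\pm j}(x)$ moves to the left.

Let $(x,\mu)\in S_i(\theta')$ with $\theta<\theta'<1$ and $\rho>0$. The $j$th term vanishes near $(x,\mu)$ unless $x_j\ge r_i-v_i/4$. In that case $x_0,\dots,x_j$ lie in $[r_i-v_i/4,\,x]$. On this interval $\rho(y)\asymp v_i+\max(y-r_i,0)$ by \eqref{eq:rho}, and the right-hand side is non-decreasing in $y$. Hence $\rho(x_l)\ge c\rho(x_j)$ for all $l\le j$. Lemma~\ref{le:iter} with $\delta=c\rho(x_j)$, and the flatness of $\varphi$, now give
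\[
\big|\partial^\alpha(\varphi\circ f^{\pm j})(x,\mu)\big|\le C_{\alpha,N}\,\rho(x_j)^{N+2n}\le C'_{\alpha,N}\,\frac{\rho(x)^N}{(j+1)^2}
\]
for all $\alpha$ and $N$. So the series converges uniformly with all derivatives, and $u$ satisfies the estimates of a flat function. Apply Lemma~\ref{le:glue}(a) with an aperture between $\theta$ and $\theta'$. At fixed points \eqref{eq:cohom} holds trivially.
\end{proof}

Apply Proposition~\ref{pr:sector} to $f$ and to $\bar g$, with an aperture larger than $\theta$. Composing the first conjugacy with the inverse of the second, and then with the conjugacy from $\bar g$ to $g$, proves Theorem~\ref{thm:nf}.

\section{The classification}
\label{sect:class}

Fix $X$. Where $w_i>0$ let $I_i$ be the component of $\{x:X(x,\mu)\ne0\}$ containing $m_i$, and on it define the time coordinate
\[
\tau_i(x,\mu)=\int_{b_i}^x\frac{dy}{X(y,\mu)} .
\]
Put $\tau_n=\tau_{n-1}$. By \eqref{eq:vw} and \eqref{eq:rho}, $\tau_i$ satisfies $w_i$-tame estimates on $J_i(\theta)$ and $v_i$-tame estimates on $S_i(\theta)$. Where $v_i>0$ we have $\tau_{i-1}=\tau_i+T_i$.

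\subsection{Step 1: symmetries of the time-one map}

By \eqref{eq:flow}, $\Phi^q$ commutes with $\Phi^1$ precisely where $q\circ\Phi^1=q$.

\begin{lemma}
\label{le:sym}
(a) If $q$ is flat and $q\circ\Phi^1=q$ on $J_i$, there is a unique $M\in\cD(w_i)$ with $q=M(\tau_i)-\tau_i$ on $J_i$ where $w_i>0$. Every $M\in\cD(w_i)$ arises in this way.

(b) If $q_x$ is flat and $q\circ\Phi^1=q$ on $S_i$, there is a unique $\gamma\in\cG(v_i)$ with $q=\gamma(\tau_i)-\tau_i$ on $S_i$. Where $v_i=0$ the right-hand side is read as the constant $\gamma(0,\mu)$. Every $\gamma\in\cG(v_i)$ arises from such a $q$ for which $q-\gamma(0,\mu)$ is flat.
\end{lemma}

\begin{proof}
(a) For small $\mu$ the points $\Phi^t(b_i)$, $|t|\le1$, lie in any given $J_i(\theta)$. So $q(\Phi^t(b_i))$ extends to a periodic function of $t$, which is $w_i$-flat because $b_i$ is tame. Let $M-t$ be this function. The formula spreads to all of $J_i$ by invariance. Conversely, given $M$, the function $M(\tau_i)-\tau_i$ satisfies flat estimates on $J_i(\frac12)$ and Lemma~\ref{le:glue}(a) applies.

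(b) Let $\chi$ be the cut-off at $r_i$ of width $\frac14$, fix a small $x_0>0$, and put
\[
s(\mu)=q(-x_0,\mu)+\int_{-x_0}^{x_0}(1-\chi)q_x\,dx .
\]
The integrand is flat, so $s$ is smooth, and
\[
q-s=\int_{-x_0}^x\chi q_x\,dx-\int_x^{x_0}(1-\chi)q_x\,dx .
\]
If $|x-r_i|\le v_i$, only points within $v_i$ of $r_i$ contribute to these integrals or their derivatives, and at those points $\rho\le2v_i$. So for such $x$ all derivatives of $q-s$ are $O(v_i^N)$ for every $N$.

Take a $v_i$-tame $\hat r$ with $|\hat r-r_i|\le v_i^2$. As in (a), $p(t)=(q-s)(\Phi^t(\hat r))$ defines a periodic $v_i$-flat function. Put $\gamma(t)=t+s+p(t-\tau_i(\hat r))$. Where $v_i>0$ the required formula follows by invariance. Where $v_i=0$ each point of the sector tends to $r_i$ under iteration of $\Phi^1$ or $\Phi^{-1}$, so $q=q(r_i)=s$.

Conversely, given $\gamma$, all derivatives of $\gamma(\tau_i)-\tau_i-\gamma(0,\mu)$ are $O(v_i^N)$ on $S_i(\frac12)$, where $v_i\le C\rho$. Now use Lemmas~\ref{le:flat}(a) and \ref{le:glue}(a).
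\end{proof}

In case (b) the map $\Phi^q$ is $\gamma$ in the coordinate $\tau_i$ on $J_i$, and it is $\gamma^\sharp$ in the coordinate $\tau_{i-1}$ on $J_{i-1}$.

\subsection{Step 2: the transition maps}

Let $f$ have generator $X$. An \emph{atlas} for $f$ is a collection $h_i=\Phi^{u_i}$, $i=1,\dots,n$, with $u_i$ flat and $h_i\circ f=\Phi^1\circ h_i$ on $S_i$. Atlases exist by Proposition~\ref{pr:sector}. The map $\psi_i=h_{i+1}\circ h_i^{-1}$ commutes with $\Phi^1$ on $J_i$. By Lemma~\ref{le:sym}(a) it is given in the coordinate $\tau_i$ by some $M_i\in\cD(w_i)$. We call $M_1,\dots,M_{n-1}$ the \emph{transition maps}.

Suppose $\tilde f$ also has generator $X$, with atlas $\tilde h_i$, and that $h$ conjugates $f$ to $\tilde f$. Then $(X\circ h)/h_x$ is a generator of $f$, so it differs from $X$ by a flat function (Lemma~\ref{le:gen}). The two parts of Lemma~\ref{le:fields} then show that $h=\Phi^u$ with $u_x$ flat. Hence
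\[
k_i=\tilde h_i\circ h\circ h_i^{-1}
\]
has the form $\Phi^q$ with $q_x$ flat, and it commutes with $\Phi^1$ on $S_i$. Let $\gamma_i\in\cG(v_i)$ be given by Lemma~\ref{le:sym}(b). We have
\begin{equation}
\label{eq:kk}
\tilde\psi_i\circ k_i=k_{i+1}\circ\psi_i,
\end{equation}
and in the coordinate $\tau_i$ on $J_i$ this is \eqref{eq:equiv}. Where $w_i=0$, both sides of \eqref{eq:equiv} are the translation by $u(m_i,\mu)$. So the class of $(M_i)$ in $\mathcal M(X)$ is independent of the atlas and invariant under conjugacy.

\subsection{Step 3: completeness}

Conversely suppose \eqref{eq:equiv} holds. Put $s_i=\gamma_i(0,\mu)$, and let $k_i=\Phi^{q_i}$ correspond to $\gamma_i$ as in Lemma~\ref{le:sym}(b), with $q_i-s_i$ flat. Then
\begin{equation}
\label{eq:pieces}
\Phi^{U_i}=\tilde h_i^{-1}\circ k_i\circ h_i
\end{equation}
conjugates $f$ to $\tilde f$ on $S_i$, and $U_i-s_i$ is flat. By \eqref{eq:equiv} and \eqref{eq:vw}, $s_{i+1}-s_i$ is $w_i$-flat. Also \eqref{eq:equiv} gives \eqref{eq:kk} on $J_i$, so $U_i=U_{i+1}$ on $J_i$ where $w_i>0$. Where $w_i=0$ the overlap is one fixed point, at which $U_i=s_i=s_{i+1}=U_{i+1}$. Lemma~\ref{le:glue}(b) now gives a smooth $U$ such that $\Phi^U$ conjugates $f$ to $\tilde f$ on every sector, and so on a neighbourhood of the origin.

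\subsection{Step 4: realisation}

Let $M_i\in\cD(w_i)$ be arbitrary. Take corresponding maps $\psi_i$ from Lemma~\ref{le:sym}(a), and put $h_1=\mathrm{id}$ and $h_{i+1}=\psi_i\circ h_i$. Then
\[
h_i^{-1}\circ\Phi^1\circ h_i=\Phi^{1+\varphi_i}
\]
with $\varphi_i$ flat. Since $\psi_i$ commutes with $\Phi^1$ on $J_i$, we have $\varphi_{i+1}=\varphi_i$ on $J_i$. By Lemma~\ref{le:glue}(b) the $\varphi_i$ glue to a flat function $\varphi$. The family $f=\Phi^{1+\varphi}$ has generator $X$, atlas $h_i$, and transition maps $M_i$. This completes the proof of Theorem~\ref{thm:class}.

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Suppose \eqref{eq:det} holds and fix $i$. Then $M_i-t$ is $(\delta_i^-+\delta_i^+)$-flat, so by Lemma~\ref{le:flat}(d) we can write $M_i=M^+\circ M^-$ with $M^\pm\in\cD(\delta_i^\pm)$. Put $\gamma_i=M^-$ and $\gamma_{i+1}^\sharp=(M^+)^{-1}$, and define the other $\gamma_l$ by $M_l\circ\gamma_l=\gamma_{l+1}^\sharp\circ M_l$ for $l\ne i$. Conjugation by a circle family, or by a $w$-tame translation, preserves $\cD(w)$. So $\gamma_l\in\cD(\delta_i^-)$ for $l\le i$ and $\gamma_l\in\cD(\delta_i^+)$ for $l>i$, and in either case $\gamma_l\in\cG(v_l)$. This equivalence replaces $M_i$ by the identity and changes no other transition map. Doing this for each $i$ shows that $\mathcal M(X)$ is one point.

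If \eqref{eq:det} fails, there are $i$ and parameters $\mu^k\to0$ at which $\delta_i^-+\delta_i^+<w_i^k$. Pass to a subsequence along which $w_i$ decreases rapidly. A sum of bump functions gives a smooth $E$, with zero Taylor series at $0$, such that the $w_i$-flat function $c=E(\hat w_i)$ equals $w_i^{k/2}$ at $\mu^k$. Take $M_i=t+c\sin2\pi t$ and all other transition maps equal to the identity. Suppose this collection were equivalent to the trivial one. Then $\gamma_l=\gamma_{l+1}^\sharp$ for $l\ne i$. So $\sup_t|\partial_t\gamma_l-1|$ would be the same for all $l\le i$, hence $O(\delta_i^-)$, and likewise $O(\delta_i^+)$ for $l>i$. This gives $c=O(\delta_i^-+\delta_i^+)$, which is false at $\mu^k$ for large $k$.

If $P$ is analytic the functions in \eqref{eq:det} are continuous and subanalytic. By the {\L}ojasiewicz inequality \cite{BM}, \eqref{eq:det} then holds if and only if $w_i=0$ wherever $\delta_i^-=\delta_i^+=0$. This is true for all $i$ precisely when there are never two distinct real roots.
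\end{proof}

\section{From $C^1$ to $C^\infty$}
\label{sect:rigid}

The conditions of Theorem~\ref{thm:rigid} are necessary because a conjugacy of families extends to $\R$ by iteration. In this section we show that they are sufficient.

\subsection{Step 1: multipliers determine the generator}

Write $\mu=(\mu_1,\mu')$. By the Implicit Function Theorem the fixed points of $f$ and $\tilde f$ form smooth hypersurfaces $\mu_1=A(x,\mu')$ and $\mu_1=\tilde A(y,\mu')$. As the multiplicities are finite, $A(\cdot,\mu')$ and $\tilde A(\cdot,\mu')$ have finitely many critical points, and these are the non-hyperbolic fixed points. Define
\[
y(x,\mu')=H_\mu(x)\quad\text{with }\mu=(A(x,\mu'),\mu'),\qquad\text{so that}\quad\tilde A(y,\mu')=A(x,\mu').
\]
We claim that $y$ is smooth.

First fix $\mu'$. The map $H_\mu$ matches the points of $\{A=\mu_1\}$ and $\{\tilde A=\mu_1\}$ in order, and it matches the signs of $A-\mu_1$ and $\tilde A-\mu_1$ on the complementary intervals. These signs determine how many points of a slightly higher or lower level lie near each given point. Nearby levels are also matched in order, so $y$ is continuous in $x$.

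Since $H_\mu$ is $C^1$ it preserves multipliers, i.e.~$\Delta_x=\tilde\Delta_y$ at corresponding fixed points. Away from the critical points $y$ is therefore differentiable, and
\begin{equation}
\label{eq:ode}
\frac{\partial y}{\partial x}=\frac{A_x}{\tilde A_y}=\frac{\Delta_x/\Delta_{\mu_1}}{\tilde\Delta_y/\tilde\Delta_{\mu_1}}=\frac{\tilde\Delta_{\mu_1}(y,A(x,\mu'),\mu')}{\Delta_{\mu_1}(x,A(x,\mu'),\mu')} .
\end{equation}
The singular factors have cancelled, and the right-hand side is a smooth positive function of $(x,y,\mu')$. By continuity $y$ solves \eqref{eq:ode} at the critical points too. For a small $x_1\ne0$ the parameter $(A(x_1,0),0)$ is regular, so $y(x_1,\mu')$ is smooth near $\mu'=0$. Smooth dependence of solutions of \eqref{eq:ode} on data and parameters proves the claim.

Using $y$ as a change of coordinates, we may assume that $f$ and $\tilde f$ have the same fixed points with the same multipliers. Then $\tilde\Delta=e\Delta$ with $e$ smooth. We have $e=1$ at the hyperbolic fixed points, and hence on the whole hypersurface $\Delta=0$. So $\tilde\Delta\equiv\Delta$ modulo $\Delta^2$, and by \S\ref{sect:nf} a further change of coordinates gives $f$ and $\tilde f$ the same generator. Theorem~\ref{thm:rigid} is thereby reduced to the following statement.

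\begin{proposition}
\label{pr:rigid}
Let $f$ and $\tilde f$ have generator $X$, with $X_{\mu_1}(0,0)>0$, and let $\xi(\mu)$ and $\tilde\xi(\mu)$ be smooth and negative. Suppose that for each small regular $\mu$ an increasing $C^1$ diffeomorphism $H_\mu$ of $\R$ conjugates $f(\cdot,\mu)$ to $\tilde f(\cdot,\mu)$ and sends $\xi$ to $\tilde\xi$. Then some smooth conjugacy from $f$ to $\tilde f$ equals $H_\mu$ for every regular $\mu$.
\end{proposition}

\subsection{Step 2: partial conjugacies}

Fix atlases $h_l$ and $\tilde h_l$ with transition maps $M_l$ and $\tilde M_l$. Replacing $\xi$ and $\tilde\xi$ by iterates, we may assume that they lie in the part of $S_1$ where the atlases are valid. Define the smooth function $s(\mu)$ by $\Phi^s(h_1(\xi))=\tilde h_1(\tilde\xi)$, and put $t_0=\tau_1(h_1(\xi))$, which is $v_1$-tame.

A \emph{chain of length $i$} is a collection $\gamma_l\in\cG(v_l)$, $l\le i$, which satisfies the first $i-1$ equations of \eqref{eq:equiv} together with
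\begin{equation}
\label{eq:mark}
\gamma_1(t_0)=t_0+s\ \text{ where }v_1>0,\qquad\gamma_1(t)=t+s\ \text{ where }v_1=0 .
\end{equation}
The translation $\gamma_1=t+s$ is a chain of length one. Given a chain, glue the maps \eqref{eq:pieces} as before, taking $U_l=U_i$ for $l>i$. The result is a change of coordinates $K$ conjugating $f$ to $\tilde f$ on $S_1,\dots,S_i$. By \eqref{eq:mark} its extension by iteration sends $\xi$ to $\tilde\xi$.

Near a hyperbolic fixed point a smooth map is smoothly linearisable \cite{Sternberg}. A $C^1$ map $k$ fixing $0$ and commuting with $x\mapsto\lambda x$, $0<\lambda<1$, is linear, because $k(x)=\lambda^{-j}k(\lambda^jx)\to k'(0)x$. Suppose now that $\mu$ is regular and some $r_l$ with $l\le i$ is a fixed point. The map $K^{-1}\circ H_\mu$ commutes with $f$ and fixes the orbit of $\xi$. It is therefore the identity near the leftmost fixed point, and so on its basin. Repeating this at each fixed point in turn gives
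\begin{equation}
\label{eq:HK}
H_\mu=K\quad\text{on }S_1,\dots,S_i .
\end{equation}
So it is enough to construct a chain of length $n$.

\subsection{Step 3: the obstruction is flat}

Take a chain of length $i<n$ and put
\[
\Gamma=\tilde M_i\circ\gamma_i\circ M_i^{-1},\qquad\delta=\delta_i^-,\qquad\ee=\delta+v_{i+1}.
\]
The chain would extend at once if $\Gamma_t-1$ were $v_{i+1}$-flat. So far we only know that it is $w_i$-flat.

\begin{lemma}
\label{le:obs}
$\Gamma_t-1$ is $\ee$-flat.
\end{lemma}

\begin{proof}
First let $\mu$ be regular with $w_i>0$ and $\delta_i^-=\delta_i^+=0$, and let $j>i$ be least with $v_j=0$. Then $I_i=\dots=I_{j-1}$, and this interval ends at $r_j$. For $i\le l<j$ extend $\tau_l\circ h_{l+1}$ from $J_l$ to a diffeomorphism $Z_l:I_i\to\R$ with $Z_l\circ f=Z_l+1$. Define $\tilde Z_l$ in the same way. Then
\[
Z_l=M_l(Z_{l-1}-T_l),\qquad\tilde Z_l=\tilde M_l(\tilde Z_{l-1}-T_l),\qquad i<l<j .
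\]
By \eqref{eq:HK}, $\tilde Z_i\circ H_\mu\circ Z_i^{-1}=\Gamma$. Just to the left of $r_j$, the $C^1$ map $\tilde h_j\circ H_\mu\circ h_j^{-1}$ commutes with $\Phi^1$. It is thus linear in a coordinate that linearises $X$, so it is some $\Phi^t$. In other words $\tilde Z_{j-1}\circ H_\mu\circ Z_{j-1}^{-1}$ is a translation. Hence $\Gamma$ is a composition of translations and of the maps $M_l$ and $\tilde M_l^{-1}$ with $i<l<j$. For these $l$ we have $w_l\le r_j-r_{i+1}$, so
\begin{equation}
\label{eq:cluster}
|\Gamma_t-1|\le C_N(r_j-r_{i+1})^N\quad\text{for all }N\ge1.
\end{equation}

Now let $\mu$ be any small parameter and fix $N$. By Lemma~\ref{le:flat}(b) it suffices to prove $|\Gamma_t-1|\le C_N\eta^N$ for every $\eta>\ee(\mu)$. We may assume that $\eta$ is below a threshold depending on $N$. Since $\Gamma_t-1$ is $w_i$-flat, we may also assume that $w_i\ge\eta^{1/(2n)}$. Then
\[
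|X(m_i)|\ge c\eta^{1/2},\qquad r_{i+1}-r_i\ge2(w_i-v_{i+1})\ge\eta^{1/(2n)},
\]
while $|X|\le C\eta$ at $r_{i+1}$ and at some $r_l$ with $l\le i$.

For $k=1,\dots,N$ let $\mu^k$ be obtained from $\mu$ by moving $\mu_1$ a distance $k\Lambda\eta$ in the direction that decreases $|X(m_i)|$, where $\Lambda$ is a large constant. Then $X(\cdot,\mu^k)$ has one sign at $m_i(\mu)$ and the opposite sign at both $r_l(\mu)$ and $r_{i+1}(\mu)$. So it has a zero to the left of $m_i(\mu)$, and a zero between $m_i(\mu)$ and $r_{i+1}(\mu)$. The roots have moved by $O(\eta^{1/n})$, so $r_i(\mu^k)<m_i(\mu)<r_{i+1}(\mu^k)$. Therefore, at $\mu^k$ and at all sufficiently close parameters,
\[
w_i>0,\qquad\delta_i^-=\delta_i^+=0,\qquad r_j-r_{i+1}=O(\eta^{1/n}).
\]
Regular parameters are dense among these, because $A(\cdot,\mu')$ has finitely many critical values. By \eqref{eq:cluster} with exponent $nN$, and continuity, $\Gamma_t-1=O(\eta^N)$ at $\mu^1,\dots,\mu^N$. As $\Gamma$ is smooth, the $N$th finite difference of $\Gamma_t-1$ along $\mu,\mu^1,\dots,\mu^N$ is also $O(\eta^N)$. Hence $\Gamma_t-1=O(\eta^N)$ at $\mu$, uniformly in $t$ and $\mu$.
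\end{proof}

\subsection{Step 4: extending the chain}

By Lemmas~\ref{le:obs} and \ref{le:flat}(d) there is a periodic $\delta$-flat function $p$ with $\Gamma-p\in\cG(v_{i+1})$. Where $\delta>0$ define $B_1=M_1$ and $B_l=M_l(B_{l-1}-T_l)$ for $l\le i$, and define $\tilde B_l$ similarly. The equations of the chain give $\Gamma\circ B_i=\tilde B_i\circ\gamma_1$. The function $t_*=B_i(t_0)$ is $\delta$-tame, so $p(t_*)$ is a $\delta$-flat function of $\mu$. We can therefore define $\gamma_{i+1}\in\cG(v_{i+1})$ by
\[
\gamma_{i+1}^\sharp=\Gamma-p+p(t_*).
\]
Now redefine $\gamma_i,\dots,\gamma_1$, in that order, by \eqref{eq:equiv}. The times $T_2,\dots,T_i$ are $\delta$-tame, so each $\gamma_l$ changes by a $\delta$-flat function, and it stays in $\cG(v_l)$ because $\delta\le v_l$. Where $\delta=0$ nothing changes. Where $\delta>0$ we have $\gamma_{i+1}^\sharp(t_*)=\Gamma(t_*)$, so $\gamma_1(t_0)$ is unchanged. Thus \eqref{eq:mark} still holds and we have a chain of length $i+1$. By induction this proves Proposition~\ref{pr:rigid} and Theorem~\ref{thm:rigid}.

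\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Only sufficiency needs proof. Let $X$ be a generator of $f$, let $\mu$ be regular, and let $Y$ be the given $C^1$ vector field. The maps $f$ and $\Phi^1$ have the same fixed points and multipliers, so by \cite{Sternberg} they are smoothly conjugate on each basin. The flow of $Y$ is $C^1$ and commutes with $f$, so it is linear in linearising coordinates. Each of these conjugacies therefore takes $Y$ to $X$. Where two basins overlap, the two conjugacies then differ by some $\Phi^t$. Composing them with suitable flow maps, from left to right, gives a conjugacy $H_\mu$ on $\R$ that fixes a chosen point $\xi<0$. By Proposition~\ref{pr:rigid}, $f$ is conjugate to $\Phi^1$ as a family.
\end{proof}

\section{Period-doubling bifurcations}
\label{sect:flip}

\subsection{Step 1: an odd generator}

Let $X$ be a generator of $f^2$. Since $f$ commutes with $f^2$, it carries $X$ to another generator, which differs from $X$ by a flat function. Thus $f$ commutes with $\Phi^{-1/2}$ up to a flat function, by the last part of the proof of Lemma~\ref{le:gen}. So, up to flat functions, $\iota=\Phi^{-1/2}\circ f$ preserves $X$ and satisfies $\iota^2=\mathrm{id}$. In the coordinate $\frac12(x-\iota(x))$ the map $\iota$ is $-\mathrm{id}$ plus a flat function, and therefore the even part of $X$ is flat. By Lemma~\ref{le:gen} we may discard this part. Then $X$ is odd, and so is $n$.

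The odd family $\Phi^{1/2}$ has generator $X/2$. By the odd version of Kostov's theorem (Appendix~\ref{app:kostov}) and Theorem~\ref{thm:class}, some odd $g$ of the form \eqref{eq:g} has a generator conjugate to $X/2$. Then $(-g)^2=g^2$ has a generator conjugate to $X$.

\subsection{Step 2: from the second iterate to the map}

We adapt to families the argument of O'Farrell and Roginskaya for single maps, see \cite{OR} and \cite{GS}. For analytic families of codimension one see \cite{AR}.

Suppose $f$ and $\tilde f$ are as in Theorem~\ref{thm:flip} and that $f^2$ and $\tilde f^2$ have a common generator. Both maps reverse the order of the finitely many fixed points of the second iterate, so both fix the middle one. It depends smoothly on $\mu$ and we move it to $x=0$.

For each $\mu$ the Taylor series of $f$ and $\tilde f$ at $x=0$ are equal. To see this, regard both as formal series. They have the same square $F\ne\mathrm{id}$, and $\tilde f\circ f^{-1}$ is tangent to the identity and commutes with $F$. If $F'(0)\ne1$ it must be the identity. If $F'(0)=1$ it is an element $F^t$ of the formal flow of $F$. This flow commutes with $f$, so $F=\tilde f^2=F^{2t+1}$ and $t=0$.

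Let $h=\Phi^u$ with $u$ flat, and define
\[
k=h\ \text{ for }x\ge0,\qquad k=\tilde f\circ h\circ f^{-1}\ \text{ for }x\le0 .
\]
Both expressions agree with the identity to infinite order along $x=0$, so $k$ is smooth. For $x\ge0$ we have $k\circ f=\tilde f\circ k$ by definition. At the point $f(x)$ the same equation reads $h\circ f^2(x)=\tilde f^2\circ h(x)$.

For the first part of Theorem~\ref{thm:flip}, let $\tilde f$ be the conjugate of $-g$ given by Step 1, and let $h$ conjugate $f^2$ to $\tilde f^2$ on $S_i(\theta)$, using Proposition~\ref{pr:sector}. In the second part one direction is obvious. For the other, change coordinates so that $f^2=\tilde f^2$ and take $h=\mathrm{id}$. This completes the proof.

\begin{remark}
Let $F$ be any family with an odd generator. Put $f=-\Phi^{1/2}$ for $x\ge0$ and $f=F\circ(-\Phi^{1/2})^{-1}$ for $x\le0$. Then $f$ is smooth and $f^2=F$ for $x\ge0$. So the $(n-1)/2$ transition maps to the right of the fixed point can be prescribed freely, and $f$ carries the dynamics there to the dynamics on the left. This is the count in Table~\ref{table:1}.
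\end{remark}

\section{Conclusion}
\label{sect:conc}

We have identified what a polynomial normal form does and does not say about a bifurcation of a one-dimensional map. It records the conjugacy class of the vector field $\dot x=f(x,\mu)-x$. That class determines the dynamics on each of $n$ sectors, smoothly in the parameters and through every collision of fixed points. All the remaining information lies in the $n-1$ transition maps. These are flat at the bifurcation point, so they cannot be recovered by keeping further terms of the Taylor series.

We have worked with $C^\infty$ families throughout. Centre manifolds are in general only finitely smooth, and we have not determined how many derivatives the construction loses in that setting. The method also depends on the ordering of the line, and it says nothing about the Neimark--Sacker bifurcation.

\appendix

\section{Proof of Lemma~\ref{le:flat}}
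\label{app:flat}

(a) Let $z$ be in the closed set and $y$ outside it. Apply the mean value theorem between $y$ and the point of the set on the segment $[z,y]$ that is closest to $y$. This gives $|\varphi(y)|=o(|y-z|)$, so the extension is differentiable at $z$ with derivative zero. Repeat for each derivative of $\varphi$.

(b) Let $\beta$ be the H\"older exponent of $w$. Near a zero of $w$ the function $\varphi$ is smaller than every power of the distance, so all its derivatives vanish there. Around a point with $w>0$, the weight is at most $2w$ on a ball of radius $R=cw^{1/\beta}$. On this ball the Taylor polynomial of $\varphi$ of degree $K-1$ is $O(w^N+R^K)$. Hence $|\partial^\alpha\varphi|\le CR^{-|\alpha|}(w^N+R^K)$ at the centre for $|\alpha|<K$, and $N$ and $K$ are arbitrary.

(c) By mollification choose smooth $c^{(k)}$ and $w^{(k)}$ within $8^{-k}$ of $c$ and $w$, whose derivatives of order $\alpha$ are $O(2^{Kk|\alpha|})$ for a fixed $K$. For $k\ge1$ the function $\lambda_k=\sigma(2^kw^{(k)}-2)$ is $0$ where $2^kw\le1$ and $1$ where $2^kw\ge3$. Put
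\[
\hat c=\sum_{k\ge2}(\lambda_k-\lambda_{k-1})\,c^{(k)} .
\]
Where $0<w<\frac12$ the coefficients sum to one, and only terms with $1<2^kw<6$ contribute. So $\hat c$ is $w$-tame, and $|\hat c-c|\le Cw^3\le w^2$ near the origin.

(d) Let $\ee=w+w'$. Take $\ee$-tame approximations $\hat w$ and $\hat\ee$ from (c), and put $\lambda=\sigma(2\hat w/\hat\ee-1)$. If $\varphi$ is $\ee$-flat then so are $\lambda\varphi$ and $(1-\lambda)\varphi$. The first vanishes where $w<\ee/5$, so it is $w$-flat. The second vanishes where $w'<\ee/5$, so it is $w'$-flat. \hfill$\square$

\section{Kostov's theorem and two variants}
\label{app:kostov}

The result is due to Kostov \cite{Kostov}, and the linear algebra below is close to that in \cite{KR}. Let $Y$ be a family of vector fields of multiplicity $n$, with polynomial $P$. By a scaling, followed by substitutions $x\mapsto x+cx^j$ with $2\le j\le n-1$, we may assume that
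\[
Y(x,0)=\kappa x^n+a_0x^{2n-1}+O(x^{2n}).
\]
By the Malgrange Division Theorem \cite{Malgrange}, $Y\equiv D$ modulo $P^2$, where $D$ is a polynomial in $x$ of degree less than $2n$ with smooth coefficients. Let
\[
G(y)=\sum_{j=0}^{n-2}\nu_jy^j+\kappa y^n+ay^{2n-1},\qquad h=x+\sum_{j=0}^{n-1}\eta_jx^j .
\]
Let $R$ be the remainder of the polynomial $h_xD-G\circ h$ on division by $P^2$. Its $2n$ coefficients are smooth functions of $(\nu,\eta,a,\mu)$ and vanish at $(0,0,a_0,0)$. At this point
\[
\frac{\partial R}{\partial\nu_j}=-x^j,\qquad\frac{\partial R}{\partial\eta_j}=\kappa(j-n)x^{n-1+j}+\text{higher powers},\qquad\frac{\partial R}{\partial a}=-x^{2n-1}.
\]
The Jacobian is triangular and non-singular, so the Implicit Function Theorem gives smooth $\nu(\mu)$, $\eta(\mu)$ and $a(\mu)$ with $R=0$. Then $(G\circ h)/h_x\equiv Y$ modulo $Y^2$, and $Y$ is conjugate to $G$ by Lemma~\ref{le:fields}(a).

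If $Y(0,\mu)\equiv0$, set $\eta_0=\nu_0=0$ and add a term $\nu_{n-1}y^{n-1}$ to $G$. The constant term of $R$ is then identically zero, and the other $2n-1$ equations are solved as before. For a pitchfork $\nu_1(\mu)=Y_x(0,\mu)$ has a simple zero at $\mu=0$, so $\nu_2=b\nu_1$ with $b$ smooth.

If $Y$ is odd in $x$, then by Whitney's theorem on even functions it is $x$ times a smooth function of $(x^2,\mu)$. We may therefore take $P$, $D$ and the preliminary substitutions to be odd. Keeping only odd $j$ in $G$ and $h$ makes $R$ odd. This leaves a triangular non-singular system of $n$ equations in $n$ unknowns, so $G$ can be chosen odd.

\end{document}
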